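\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ASR}{\ensuremath{\mathsf{ASR}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Pos}{\mathtt{Pos}}
\newcommand{\lin}{\multimap}
\newcommand{\pick}{\mathtt{pick}\;}
\newcommand{\halt}{\mathtt{stop}}
\newcommand{\cond}[3]{\mathtt{if}\;#1\;\mathtt{then}\;#2\;\mathtt{else}\;#3}
\newcommand{\ix}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ticks}[1]{\lVert #1\rVert}
\newcommand{\Cl}{\mathcal{C}}

\title{Size-Constrained Recursion and\\ Absolute Completeness for Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
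Polynomial running time is proved decidable for a nondeterministic
language, called \ASR, with unrestricted recursion at all affine
higher-order types. Its programs compare and return positions, and they
decrease, split, divide and reset sizes. The decision is made by a
finite criterion which is sound and complete without any oracle. If the
criterion holds, a polynomial bound can be computed. If it fails, the
running time is at least $N^{\Omega(\log\log N)}$, and this gap is
optimal. In particular, polynomial growth is decidable for systems of
multivariate divide-and-conquer recurrences with linear size
constraints. Without affinity, the problem is undecidable at order two.
\end{abstract}

\section{Introduction}

An ideal method for certifying polynomial time would be automatic, and
it would accept every program that runs in polynomial time. For a
Turing-complete language the two demands are incompatible, since the
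property is $\Sigma^0_2$-complete~\cite{Hajek}. The usual systems of
implicit computational complexity keep the first demand and reject many
natural algorithms. The linear dependent types of Dal Lago and
Gaboardi~\cite{DLG} keep the second: their system
$\mathsf{d}\ell\mathsf{PCF}$ is complete relative to an oracle for
inequalities between index terms. They propose to recover decidability
by weakening the language of indices, at the cost of completeness.

Once the indices are weakened, one can still ask for the best possible
result: an algorithm that finds a polynomial bound \emph{whenever the
retained information implies one}. For termination, this is what the
size-change principle achieves~\cite{LJB}. For running time, it has been
achieved for several models of \emph{iteration}
\cite{BJK,BV,CDZ,Leroux}. Branching recursion is a different matter.
There, size-change methods bound the height of the stack~\cite{BV}, which
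does not distinguish quicksort from an exponential search. The running
time depends on how resources are divided among sibling calls, its
exponent can be irrational, and it can lie strictly between polynomial
and exponential.

This paper gives such an algorithm for branching, higher-order
recursion. The language \ASR\ (affine size-constrained recursion) has two
kinds of numeric data, both ranging over $\{0,\dots,N\}$.
\emph{Positions} can be compared, returned and passed to unknown
functions. \emph{Sizes} index recursive calls and are related by
constraints
\[
  i\;\ge\;c_1j_1+\dots+c_kj_k+c\qquad(c_1,\dots,c_k,c\in\NN),
\]
where $i$ is an existing size and the $j_l$ are new ones. Functional
parameters are used at most once. Recursion is not restricted in any
way. Let $T(N)$ be the worst-case number of steps of a program. We define
a decidable criterion with the following properties
(Theorem~\ref{thm:main}):
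\begin{itemize}
\item \emph{Soundness}: if the criterion holds, one can compute $C$ and
  $d$ such that $T(N)\le C(N+1)^d$ for all $N$;
\item \emph{Completeness}: if it fails, there is $\varepsilon>0$ such that
  $T(N)\ge N^{\varepsilon\log\log N}$ for all large $N$.
\end{itemize}
The result is, to our knowledge, new already for first-order programs
without positions. In that case it decides whether a system of mutually
recursive, multivariate divide-and-conquer recurrences has a polynomially
bounded solution (Corollary~\ref{cor:rec}).

The proof starts as in~\cite{DLG}, by matching evaluations with weighted
type derivations. Affinity bounds the number of indices in a judgement,
so derivations can be read by a tree machine with finitely many
registers. The main step then reduces the growth of such a machine on
arbitrary trees to a covering property of words, which can be checked by
a finite saturation.

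\section{Recursion and Polynomial Time: An Informal Account}
\label{sec:informal}

Procedures are written with an explicit continuation $k$, and $\oplus$
denotes choice. A linear scan and the control structure of quicksort
are
\begin{align*}
S\ix{i}&=\lambda k.\;k\oplus\pick j\mid i\ge j+1.\;S\ix{j}\,k,\\
Q\ix{i}&=\lambda k.\;k\oplus\pick j_1j_2\mid i\ge j_1+j_2+1.\;
          S\ix{i}\,(Q\ix{j_1}\,(Q\ix{j_2}\,k)).
\end{align*}
The procedure $Q$ takes quadratic time. With three recursive calls, each
subject to $i\ge 2j+1$, we obtain Karatsuba's recursion and time
$\Theta(N^{\log_2 3})$. With two calls subject to $i\ge j_1+1$ and
$i\ge j_2+1$, the time is exponential. With two calls subject to
\begin{equation}\label{eq:mahler}
  i\ge j_1+1,\qquad i\ge 2j_2+1,
\end{equation}
it is $N^{\Theta(\log N)}$, as in Mahler's partition
problem~\cite{Mahler}. In all four cases every recursive call strictly
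decreases $i$, so size-change graphs cannot tell them apart.

What tells them apart is their behavior on a \emph{comb}: a long chain
of calls from which $m$ further calls, the \emph{teeth}, branch off. In
quicksort, the size at the top of a comb is at least the sum of the sizes
of its teeth. The same is true for Karatsuba. Multiplying the work by $m$
then requires multiplying a size by about $m$, and we say that the size
\emph{pays} for the comb. Under~\eqref{eq:mahler}, a chain of first calls
has $m$ teeth of size $j$ as soon as $i\ge 2j+m$, so the size does not
pay multiplicatively.

With several parameters the situation is more delicate. Different combs
can be paid for by different sizes, sizes move between parameters, and a
size that has paid can be reset. We shall prove that the time is
polynomial exactly when every nested sequence of combs is paid for by a
\emph{bounded number} of data-flow threads.

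\section{\ASR}

This section defines the language, describes its running time by a type
system, and reduces the analysis of type derivations to a problem about
trees. Logarithms are in base $2$.

\subsection{Programs}

There are size variables $i,j$, position variables $a,b$, and term
variables $x,k$. Simple types and terms are given by
\begin{align*}
A,B&::= o\mid\Pos\to A\mid A\lin B,\\
t,u&::= x\mid F\ix{\bar\imath}\mid\lambda x.t\mid t\,u\mid\lambda a.t\mid t\,a\\
   &\quad\mid\halt\mid t\oplus u\mid\cond{a<b}{t}{u}
     \mid\pick a.\,t\mid(\pick\bar\jmath\mid\Phi.\;t).
\end{align*}
Term variables and function names $F$ carry simple types. The constructs
in the first line of terms are typed as usual. Those in the second line
have type $o$, and so do their immediate subterms. The last construct
binds $\bar\jmath$, and $\Phi$ is a finite, possibly empty, set of
constraints $i\ge c_1j_1+\dots+c_kj_k+c$ with natural coefficients, where
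$i$ is not among $\bar\jmath$.

Terms are \emph{affine}: in an application $t\,u$, no term variable is
free in both $t$ and $u$. There is no such restriction on the branches
of a choice or conditional, on function names, or on numeric variables.
A \emph{program} consists of a closed main term of type $o$ and finitely
many equations $F\ix{\bar\imath}=t_F$, where $t_F$ has the type of $F$
and no free variables except $\bar\imath$.

Fix $N$. Throughout, \emph{numerals} are the numbers $0,\dots,N$, and
they replace numeric variables during evaluation. Closed terms of type
$o$ reduce as follows, where $\bar u$ is a list of arguments:
\[
\begin{array}{r@{\;\to\;}l@{\qquad}r@{\;\to\;}l}
(\lambda x.t)\,u\,\bar u & t[u/x]\,\bar u &
   t_1\oplus t_2 & t_l\quad(l=1,2)\\
(\lambda a.t)\,n\,\bar u & t[n/a]\,\bar u &
   \pick a.\,t & t[n/a]\\
F\ix{\bar n}\,\bar u & t_F[\bar n/\bar\imath]\,\bar u &
   \pick\bar\jmath\mid\Phi.\;t & t[\bar n/\bar\jmath]\quad
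   \text{if }\Phi[\bar n/\bar\jmath]\text{ holds.}
\end{array}
\]
A conditional reduces to the branch selected by its test. The
\emph{running time} $T(N)\in\NN\cup\{\infty\}$ is the supremum of the
lengths of all reduction sequences from the main term. Sequences that
get stuck or are left unfinished are included.

A procedure returns a position by calling a continuation of type
$\Pos\to o$. Thus \ASR\ contains the usual continuation-passing
translation of first-order recursive programs over a finite linear order.

\subsection{The Type System}

A \emph{refined type} records the positions supplied to a term, and which
of its other arguments are used:
\[
  \theta::= o\mid n\to\theta\mid\theta\lin\theta\mid\bot\lin\theta .
\]
It refines a simple type in the obvious way, with $\bot$ standing for an
unused argument of any type. It is \emph{idle} if it is built from $o$
using only $n\to(\cdot)$ and $\bot\lin(\cdot)$.

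In a judgement $\Gamma\vdash_w t:\theta$, the term $t$ has no free numeric
variables, $\theta$ refines the type of $t$, and $\Gamma$ assigns
refinements of their types to some of the free variables of $t$. The
number $w$ is the \emph{weight}. The rules are in Figure~\ref{fig:rules}.
The \emph{cut-off} rule describes a run that is interrupted before $t$
does any work.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{.95\textwidth}
\[
\frac{}{x:\theta\vdash_0 x:\theta}\qquad
\frac{\theta\text{ idle}}{\vdash_0 t:\theta}\ (\text{cut-off})\qquad
\frac{\vdash_w t_F[\bar n/\bar\imath]:\theta}{\vdash_{w+1}F\ix{\bar n}:\theta}
\]
\[
\frac{\Gamma,x:\theta'\vdash_w t:\theta}{\Gamma\vdash_{w+1}\lambda x.t:\theta'\lin\theta}\qquad
\frac{\Gamma\vdash_w t:\theta'\lin\theta\quad\Delta\vdash_{w'}u:\theta'}
     {\Gamma,\Delta\vdash_{w+w'}t\,u:\theta}
\]
\[
\frac{\Gamma\vdash_w t:\theta\quad x\notin\Gamma}{\Gamma\vdash_{w+1}\lambda x.t:\bot\lin\theta}\qquad
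\frac{\Gamma\vdash_w t:\bot\lin\theta}{\Gamma\vdash_w t\,u:\theta}
\]
\[
\frac{\Gamma\vdash_w t[n/a]:\theta}{\Gamma\vdash_{w+1}\lambda a.t:n\to\theta}\qquad
\frac{\Gamma\vdash_w t:n\to\theta}{\Gamma\vdash_w t\,n:\theta}\qquad
\frac{\Gamma\vdash_w t':o}{\Gamma\vdash_{w+1}t:o}\ (*)
\]
In $(*)$, $t$ is a choice, a conditional or a $\mathtt{pick}$, and $t'$ is
obtained from it by its reduction rule.
\end{minipage}}
\caption{Weighted typing.}\label{fig:rules}
\end{figure}

\subsection{Properties}

\begin{lem}[Substitution]\label{lem:subst}
Let $u$ be closed and $x\notin\Gamma$. Then $\Gamma\vdash_w t[u/x]:\theta$
if and only if either $\Gamma\vdash_w t:\theta$, or there are $\theta'$ and
$w_1+w_2=w$ with $\Gamma,x:\theta'\vdash_{w_1}t:\theta$ and
$\vdash_{w_2}u:\theta'$.
\end{lem}
\begin{proof}
Both directions are by induction on the size of $t$. The case $t=x$ is
immediate. Cut-off applies to $t$ exactly when it applies to $t[u/x]$. In
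every other case the two terms have the same outer construct, and the
induction hypothesis is applied to the premises. The only rule with two
premises is application, and by affinity $x$ occurs in at most one of
them.
\end{proof}

\begin{prop}[Exact Weights]\label{prop:weights}
A closed term $t$ of type $o$ has a reduction sequence of length $w$ if
and only if $\vdash_w t:o$.
\end{prop}
\begin{proof}
For $w=0$ use cut-off. It remains to show that $\vdash_{w+1}t:o$ holds
exactly when $\vdash_w t':o$ for some $t\to t'$.

Write $t=h\,\bar u$ with $h$ not an application. If a derivation cuts off
a prefix $h\,u_1\cdots u_l$, no later argument is typed, and the total
weight is $0$. So a derivation of positive weight types $h$ by the rule
for its outer construct. Remove that rule, together with the first
application if $h$ is an abstraction. This gives a derivation for a
reduct, with weight smaller by one; for $h=\lambda x.s$ we use
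Lemma~\ref{lem:subst}.

Conversely, write $t'=h'\,\bar u'$, where $h'$ is the contractum. If a
derivation cuts off a longer prefix than $h'$, we can cut off $h'$ instead,
at a longer idle type. So we may assume that $h'$ is typed, and the
transformation above can be reversed.
\end{proof}

\subsection{From Derivations to Tree Machines}

Consider finite trees over an alphabet of symbols of arity at most two.
One leaf symbol is called the \emph{tick}, and $\ticks{t}$ is the number
of ticks in $t$.

\begin{defi}
A \emph{tree machine} consists of a deterministic bottom-up tree
automaton, accepting a language $L$; a finite set $R$ of registers, with
an output register $q_0$; and, for each symbol $f$ and each $q\in R$, a
nonempty finite set of \emph{forms}. A form is a finite sum of
\emph{atoms}, with repetitions allowed. An atom is either the constant
$\one$ or a register of one of the children of $f$.

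The value $t(q)\in\NN$ of $q$ on $t=f(t_1,\dots,t_k)$ is the maximum of
the forms for $f$ and $q$, evaluated on the children. The \emph{growth} of
the machine is
\[
  M(N)=\sup\{\ticks{t}\;:\;t\in L,\ t(q_0)\le N\}\qquad(\sup\emptyset=0).
\]
\end{defi}

\begin{prop}\label{prop:machine}
From a program one can compute a tree machine with $M(N)=T(N)$ for all $N$.
\end{prop}
\begin{proof}
In a derivation for the main term, the subject of each judgement is a
subterm occurrence of the program, with numerals substituted for the
numeric variables in scope. The \emph{skeleton} of the derivation records
at each node this occurrence, the rule and branch used, and the contexts
and types of the conclusion and premises, with all numerals erased. A
simple type has finitely many erased refinements, so the alphabet is
finite. Well-formed skeletons are described by local conditions and form
a regular language. Attach a tick to each rule that adds one to the
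weight. Such a rule has one premise, so arities remain at most two.

To turn a skeleton into a derivation we must supply, at each node, the
values of the numeric variables in scope and the numerals in its context
and type. There are boundedly many unknowns per node. The conditions on
sizes and those on positions involve disjoint sets of unknowns, and we
treat them separately.

\emph{Sizes.} A size at a child is either copied from its parent, possibly
as a parameter of a call, or newly bound by a $\mathtt{pick}$. Relax each
copying equation to the inequality ``parent $\ge$ child''. This preserves
solvability in $\{0,\dots,N\}$: going downwards, raise each copy to the
value of its source, and note that a copy occurs on the smaller side of
no other constraint. Every constraint now bounds a size at a node from
below by a form in the sizes at its children. So the least solution is
computed by one register per size variable, the empty form being always
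included. One more register computes the largest value in this solution.

\emph{Positions.} The conditions are equations between unknowns at a node
and its children, together with one inequality $a<b$ or $b\le a$ for each
evaluated conditional. Draw an edge from $u$ to $v$ for each requirement
$u\le v$, and a strict edge for $u<v$. A solution in $\{0,\dots,N\}$ exists
exactly when no cycle contains a strict edge and no walk contains more
than $N$ strict edges. For sufficiency, assign to each vertex the largest
number of strict edges on a walk ending there.

Reachability in this graph is definable in monadic second-order logic
over the skeleton. Hence the absence of strict cycles is effectively
regular~\cite{TW}, and we add it to the definition of $L$. Each node carries
at most one strict edge. Call a set $X$ of nodes with strict edges a
\emph{chain} if, for any two of its edges, the head of one reaches the tail
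of the other. In the absence of strict cycles, the largest number of
strict edges on a walk is the largest size of a chain. Being a chain is
also definable, so a deterministic bottom-up automaton recognizes the
pairs $(t,X)$ in which $X$ is a chain.

For each state $p$ of this automaton, use a register holding the largest
$|X|$ that leads to $p$, or $0$ if there is none. Annotate every node with
the sets of states attainable at its children; correctness of the
annotation is a regular condition. The register for $p$ is then a maximum,
over the transitions to $p$ from attainable states, of the sum of the
corresponding child registers, plus $\one$ if the transition puts the node
in $X$.

Finally, let $q_0$ compute the maximum of the largest size and of the
registers of accepting states. A skeleton extends to a derivation with
numerals at most $N$ exactly when its annotation $t$ lies in $L$ and
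$t(q_0)\le N$. Its weight is $\ticks t$, and
Proposition~\ref{prop:weights} concludes the proof.
\end{proof}

\section{A Criterion for Polynomial Time}

From now on a tree machine is fixed, and $s,t$ denote trees. We put
$R_\one=R\cup\{\one\}$ and $t(\one)=1$.

\subsection{Profiles and Combs}

A \emph{context} is a tree with named holes, each occurring once. Its
\emph{forms at $q$} are sums of $\one$'s and registers of holes. A hole has
a single form at $q$, its own register $q$. A form of
$f(K_1,\dots,K_k)$ at $q$ is obtained from a form for $f$ and $q$ by
replacing each occurrence of a register $p$ of the $l$-th child by a form
of $K_l$ at $p$. \emph{Different occurrences may be replaced by different
forms.} By induction, the value of $q$ on a filled context is the maximum
of its forms at $q$, evaluated on the trees in the holes. A form
\emph{contains} a sum of atoms if it includes it as a multiset.

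The \emph{profile} of a context records:
\begin{enumerate}
\item the function it induces on the states of the automaton for $L$;
\item whether it contains a tick;
\item for each $q$, the sums of at most two atoms contained in some form
  at $q$.
\end{enumerate}
The profile of a composite context depends only on the profiles of its
parts. Indeed, two atoms of a composite form descend from at most two
atoms of the outer form, and the remaining atoms can be expanded
arbitrarily. There are finitely many profiles with at most two holes. The
ones that occur, and a representative of each, can be computed by closing
under the symbols of the alphabet. The profile of a tree $t$ determines
the $r\in R_\one$ with $t(r)>0$; these are called \emph{live}.

We use contexts $V$ with two holes, the \emph{spine} and the \emph{tooth}.
Juxtaposition fills the spine, or the only hole, and $V[s]$ fills the
tooth. In a form of $V$, we write $p$ for a register of the spine and
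$\hat p$ for a register of the tooth. The same notation is used for
profiles.

\begin{defi}
A \emph{comb type} is a tuple $\gamma=(U,V,\tau,Z)$ of profiles, of a
one-hole context, a two-hole context and two trees respectively, such that
$E=V[\tau]$ satisfies
\begin{equation}\label{eq:absorb}
  EV=V=VE .
\end{equation}
In particular $EE=E$. The \emph{source} of $\gamma$ is $UEZ$ and its
\emph{target} is $\tau$. A \emph{comb of type $\gamma$} with $m\ge1$ teeth
is a tree
\[
  t=U'\,V_1[s_1]\cdots V_m[s_m]\,Z',
\]
where $U'$, the $V_l$, the $s_l$ and $Z'$ have profiles $U$, $V$, $\tau$ and
$Z$. The profile of $t$ is the source of $\gamma$, whatever $m$ is.
\end{defi}

A comb type determines two relations on $R_\one$: \emph{flow}, written
$\to_\gamma$, and \emph{payment}, written $\Rightarrow_\gamma$. Say that
$q$ \emph{reaches} $p$ if $UE$ has a form at $q$ containing $p$. For
$q,r\in R$:
\begin{itemize}
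\item $q\to_\gamma r$ if $UVZ$ has a form at $q$ containing $\hat r$;
\item $q\to_\gamma\one$ if $q$ is live in $UEZ$;
\item $q\Rightarrow_\gamma r$ if $q$ reaches some $p$ such that $V$ has a
  form at $p$ containing $p+\hat r$;
\item $q\Rightarrow_\gamma\one$ if $q$ reaches some $p$ such that $E$ has a
  form at $p$ containing $p+u$, for some $u\in R_\one$ live in $EZ$.
\end{itemize}
The only further pair is $\one\to_\gamma\one$. By~\eqref{eq:absorb},
payment implies flow.

\subsection{The Closure}

A \emph{word} is a nonempty sequence $W=\gamma_1\cdots\gamma_h$ of comb
types in which each target is the next source. A \emph{thread} along $W$
is a sequence
$r_0\to_{\gamma_1}r_1\to_{\gamma_2}\cdots\to_{\gamma_h}r_h$. It \emph{pays
for} the place $l$ if $r_{l-1}\Rightarrow_{\gamma_l}r_l$.

The \emph{summary} $\sigma$ of $W$ consists of its first source, its last
target, and the relation formed by the pairs $(r_0,r_h)$ of its threads. We
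also write $\sigma$ for this relation, and we compose relations from left
to right. Summaries form a finite semigroup once a zero is added for
products whose endpoints do not match. A summary is \emph{accepting} if its
source is the profile of a tree in $L$ and its target is the profile of a
tree with a tick. Write $\sigma_\gamma$ for the summary of the word
$\gamma$.

\begin{defi}\label{def:closure}
The \emph{closure} $\Cl$ is the least set of pairs $(\sigma,\Pi)$, with
$\sigma$ a nonzero summary and $\Pi$ a relation on $R_\one$, such that:
\begin{enumerate}
\item[(C1)] $(\sigma_\gamma,\Rightarrow_\gamma)\in\Cl$ for every comb type
  $\gamma$;
\item[(C2)] if $(\sigma,\Pi)\in\Cl$, then
  $(\sigma_\gamma\sigma,\sigma_\gamma\Pi)$ and
  $(\sigma\sigma_\gamma,\Pi\sigma_\gamma)$ are in $\Cl$ whenever their
  first component is nonzero;
\item[(C3)] if $(\sigma,\Pi)\in\Cl$ and $\sigma\sigma=\sigma$, then
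  $(\sigma,\Pi^\flat)\in\Cl$, where
  \[
   \Pi^\flat=\{(p,p')\;:\;\exists x.\ (p,x)\in\sigma,\
       (x,x)\in\Pi\sigma,\ (x,p')\in\sigma\}.
  \]
\end{enumerate}
The machine is \emph{solvent} if, for every $(\sigma,\Pi)\in\Cl$ with
$\sigma$ accepting, $\Pi$ contains a pair $(q_0,r)$ with $r$ live in the
target of $\sigma$. A program is solvent if its machine is.
\end{defi}

Always $\Pi\subseteq\sigma$. Informally, $\Pi$ lists the endpoints of the
threads that pay for a whole family of places. Rule (C3) repeats the
family many times, and keeps the threads that can pay for all the
repetitions. The closure is finite and computable, so solvency is
decidable.

\begin{thm}[Decidability and Gap]\label{thm:main}
If an \ASR\ program is solvent, one can compute $C$ and $d$ with
$T(N)\le C(N+1)^d$ for all $N$. Otherwise there is $\varepsilon>0$ with
$T(N)\ge N^{\varepsilon\log\log N}$ for all large $N$, where $T(N)$ may be
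infinite. Hence it is decidable whether an \ASR\ program runs in
polynomial time.
\end{thm}

By Proposition~\ref{prop:machine}, this follows from
Theorems~\ref{thm:sound} and~\ref{thm:complete} below.

\section{Soundness}

The upper bound is proved in three steps. Every large tree is a comb
whose teeth are all large. In every comb, one tooth is representative for
all registers at once. And along every word, solvency provides a bounded
number of threads that pay for all places. The first and last steps use
the following theorem.

\begin{thm}[Simon~\cite{Simon}]\label{thm:simon}
Let $S$ be a finite semigroup. Every nonempty sequence of elements of $S$
is the sequence of leaves of an ordered tree of height at most $9|S|$ with
this property: each inner node has either two children, or at least three
children whose leaf products all equal the same idempotent.
\end{thm}

\subsection{Finding Combs}

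Fix $m_0\ge4$ such that $|R|(\sqrt m+2)<m$ for all $m\ge m_0$.

\begin{lem}[Comb Extraction]\label{lem:extract}
There are computable $n_0$ and $c$ such that every tree $t$ with
$\ticks t\ge n_0$ is a comb with $m\ge m_0$ teeth, each of which has at
least $\ticks t/m^c$ ticks.
\end{lem}
\begin{proof}
Let $\ell_0\ge2$ be a constant to be chosen below, let $n_0=2^{\ell_0}$, and
let $n=\ticks t$. Follow a path from the root, always moving to a child with
the most ticks. It ends in a tick. Let $b_1\ge b_2\ge\cdots$ be the numbers
of ticks in the subtrees hanging off this path, in decreasing order, and
put $B=\sum_{l\ge\ell_0}b_l$.

Going up the path, each of the $\ell_0-1$ largest side subtrees at most
doubles the number of ticks, and the others add $B$ in total. Therefore
$n\le 2^{\ell_0-1}(B+1)$. As $n\ge 2^{\ell_0}$, this gives
$B\ge n/2^{\ell_0}$. Since $\sum_{l\ge2}l^{-2}<1$, there is
$\ell\ge\ell_0$ with
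\begin{equation}\label{eq:heavy}
  b_\ell\;\ge\;\frac{n}{2^{\ell_0}\ell^2}.
\end{equation}
Call the $\ell$ largest side subtrees \emph{heavy}. Cut the path into
$\ell$ consecutive one-hole contexts, each containing a heavy subtree,
followed by a tree.

Apply Theorem~\ref{thm:simon} to the profiles of these contexts, and let
$H$ be the height bound. Some node has $k\ge\ell^{1/H}$ children, and
$k\ge3$ if $\ell_0$ is large. Thus $t=U'D_1\cdots D_kZ'$, where the $D_l$
have one idempotent profile $E$ and each contains a heavy subtree.

Form $\lfloor k/3\rfloor$ disjoint triples of consecutive $D_l$. In the
middle member of each triple, regard one heavy subtree as a tooth. The
resulting two-hole context has a profile $V=EV'E$, so $EV=V=VE$, and
putting the tooth back gives $E$. Let $P$ be the number of pairs made of a
two-hole profile and a tree profile. Some $m\ge\lfloor k/3\rfloor/P$
triples agree on $V$ and on the profile of the tooth. Keep these, and
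merge every other $D_l$ into a neighboring kept triple, which does not
change its profile. This presents $t$ as a comb with $m$ heavy teeth.

Choose $\ell_0$ so large that
$\lfloor\ell^{1/H}/3\rfloor/P\ge\max(m_0,\ell^{1/(2H)})$ for all
$\ell\ge\ell_0$. Then $2^{\ell_0}\ell^2\le m^{\ell_0+4H}$, and
\eqref{eq:heavy} gives the claim with $c=\ell_0+4H$.
\end{proof}

The teeth of a comb have the same profile, but their register values may
be very different. The next lemma lets us follow just one of them.

\begin{lem}[Representative Tooth]\label{lem:tooth}
Every comb $t$ of type $\gamma$ with $m\ge m_0$ teeth has a tooth $s$ such
that, for all $q,r\in R_\one$,
\[
  q\to_\gamma r\ \text{ implies }\ t(q)\ge s(r),\qquad
  q\Rightarrow_\gamma r\ \text{ implies }\ t(q)\ge\sqrt m\cdot s(r).
\]
\end{lem}
\begin{proof}
For each $r\in R$, discard $\lceil\sqrt m\rceil+1$ teeth with the largest
values of $r$. By the choice of $m_0$, some tooth $s$ is never discarded.

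By~\eqref{eq:absorb}, the context around any tooth has profile $UVZ$. This
proves the first implication for $r\in R$. For $r=\one$ it holds by
definition.

For the second, let $p$ witness $q\Rightarrow_\gamma r$, and put
$z_l=V_l[s_l]\cdots V_m[s_m]Z'$ for $1\le l\le m+1$. Since $q$ reaches $p$,
we have $t(q)\ge z_2(p)$. If $r\in R$, then
$z_l(p)\ge z_{l+1}(p)+s_l(r)$ for all $l\le m$, so
\[
  t(q)\;\ge\;\sum_{l=2}^m s_l(r).
\]
At least $\lceil\sqrt m\rceil$ of these teeth were discarded for $r$, and
each contributes at least $s(r)$. If $r=\one$, then
$z_l(p)\ge z_{l+1}(p)+z_{l+1}(u)$, where $u$ is live in $EZ$. For $l<m$ the
last term is positive, so $t(q)\ge m-2\ge\sqrt m$.
\end{proof}

\subsection{Covering a Word by Threads}

A set $X$ of places in a word of summary $\sigma$ is \emph{certified by}
$(\sigma,\Pi)\in\Cl$ if, for every $(p,p')\in\Pi$, some thread from $p$ to
$p'$ along the word pays for every place in $X$.

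\begin{lem}[Bounded Cover]\label{lem:cover}
There is a computable $K$ such that the places of every word can be
partitioned into at most $K$ certified sets.
\end{lem}
\begin{proof}
Apply Theorem~\ref{thm:simon} to the semigroup of summaries. We show by
induction that $K_g=(3+2|\Cl|)^g$ sets suffice for a node of height at most
$g$. A single letter is handled by (C1). By (C2), a set certified in a
factor is also certified in any word containing that factor. This handles
nodes with two children.

Consider a node with children $W_1,\dots,W_n$, where $n\ge3$, all of the
same idempotent summary $\sigma$. Number the sets of each child by
$1,\dots,K_{g-1}$, and fix a certificate for each set. Keep the sets of
$W_1$, $W_{n-1}$ and $W_n$ as they are. Among the sets of the $W_l$ with
$2\le l\le n-2$, merge those that have the same number, the same
certificate $(\sigma,\Pi)$, and the same parity of $l$. There are at most
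$K_g$ sets in all.

We claim that a merged set $X$ is certified by $(\sigma,\Pi^\flat)$. Let
$(p,p')\in\Pi^\flat$, with witness $x$. Note that
$(x,x)\in\Pi\sigma\subseteq\sigma$. Cross $W_1$ from $p$ to $x$, and $W_n$
from $x$ to $p'$. If $W_l$ contributes to $X$, it contributes a single set
certified by $(\sigma,\Pi)$, and we can cross $W_lW_{l+1}$ from $x$ to $x$
while paying for that set. These pairs of children are disjoint, by parity.
Cross each remaining child from $x$ to $x$. The resulting thread pays for
all of $X$.
\end{proof}

\begin{thm}[Soundness]\label{thm:sound}
For a solvent machine, one can compute $C$ and $d$ with
$M(N)\le C(N+1)^d$ for all $N$.
\end{thm}
\begin{proof}
Let $t_0\in L$ satisfy $t_0(q_0)\le N$ and $\ticks{t_0}\ge n_0$. As long as
$\ticks{t_{l-1}}\ge n_0$, use Lemma~\ref{lem:extract} to present $t_{l-1}$
as a comb of type $\gamma_l$ with $m_l$ teeth, and let $t_l$ be the tooth
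given by Lemma~\ref{lem:tooth}. Teeth are proper subtrees, so the process
stops at some $t_h$ with $1\le\ticks{t_h}<n_0$. We obtain
\begin{equation}\label{eq:size}
  \ticks{t_0}\;\le\;n_0\,(m_1\cdots m_h)^c .
\end{equation}
The word $\gamma_1\cdots\gamma_h$ has an accepting summary. Partition its
places as in Lemma~\ref{lem:cover}, and let $X$ be one of the sets. By
solvency, some thread from $q_0$ to an $r$ with $t_h(r)\ge1$ pays for all of
$X$. Applying Lemma~\ref{lem:tooth} along this thread gives
\[
  N\;\ge\;t_0(q_0)\;\ge\;\prod_{l\in X}\sqrt{m_l}.
\]
Multiplying over the at most $K$ sets yields $m_1\cdots m_h\le N^{2K}$.
By~\eqref{eq:size}, we can take $C=n_0$ and $d=2Kc$.
\end{proof}

\section{Absolute Completeness}

A pair that violates solvency will now be turned into a family of trees
with many ticks and small output. We first show that the payment relation
accounts for every unbounded coefficient in a comb.

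\subsection{Uniform Combs}

For each comb type $\gamma=(U,V,\tau,Z)$, fix representatives of $U$, $V$
and $Z$, denoted by the same letters. For a tree $s$ of profile $\tau$, let
\[
  \gamma^m(s)=U\,\underbrace{V[s]\cdots V[s]}_{m}\,Z .
\]

\begin{lem}[Unpaid Flows Are Bounded]\label{lem:upper}
There is a constant $A\ge2$ such that, for all $\gamma$, $s$, $m\ge1$ and
$q\in R_\one$,
\[
  \gamma^m(s)(q)\;\le\;
  \sum_{r\,:\,q\Rightarrow_\gamma r}A^m\,s(r)\;+
  \sum_{r\,:\,q\to_\gamma r,\ q\not\Rightarrow_\gamma r}A\,s(r).
\]
\end{lem}
\begin{proof}
The case $q=\one$ is trivial. Let $D\ge2$ bound the number of atoms in any
form of the chosen representatives. Take a form at $q$ of the context
$UV\cdots VZ$, with $m$ open teeth, that attains the value
$\gamma^m(s)(q)$.

View its construction as an \emph{expansion tree}. The root expands $q$
through $U$. A vertex in layer $l$, for $1\le l\le m$, expands an occurrence
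of a register through the $l$-th copy of $V$. Layer $m+1$ does the same for
$Z$. Every vertex has at most $D$ children. Call a leaf an \emph{$r$-leaf}
if it is an atom $\hat r$ of some tooth or, when $r=\one$, the constant. Let
$c_r$ be the number of $r$-leaves. Then
$\gamma^m(s)(q)=\sum_r c_r\,s(r)$ and $c_r\le D^{m+2}$. If $c_r>0$, then
$q\to_\gamma r$, by~\eqref{eq:absorb}.

It remains to prove that $c_r>D^{|R|+2}$ implies $q\Rightarrow_\gamma r$,
for then $A=D^{|R|+3}$ works. Prune the expansion tree to the $r$-leaves
and their ancestors. Some path has at least $|R|+3$ branching vertices, of
which at least $|R|+1$ lie in layers $1,\dots,m$. Two of these expand the
same register $p$, in layers $i<j$. Since $UE^{j-1}=UE$, the register $q$
reaches $p$. Since $E^{j-i}=E$, the profile $E$ has a form at $p$ containing
$p$. From the vertex in layer $i$, one branch leads to the vertex in layer
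$j$, and a different branch leads to an $r$-leaf.

Suppose $r\in R$, and let that leaf belong to tooth $l\ge i$. Put
$l'=\max(l,j-1)$. If $l\ge j$, replace the expansion of the vertex in layer
$j$ by one that carries $p$ through the layers $j,\dots,l$. This is allowed
because occurrences are expanded independently. In either case, the block
of layers $i,\dots,l'$, with every tooth except the $l$-th filled by $s$,
has a form at $p$ containing $p+\hat r$. Its profile is $V$,
by~\eqref{eq:absorb}, so $q\Rightarrow_\gamma r$.

Suppose $r=\one$. If the leaf is produced before layer $j$, put $u=\one$.
Otherwise let $u$ be the register with which its branch enters layer $j$;
then $u$ is live in $E^{m-j+1}Z=EZ$. In both cases $E^{j-i}=E$ has a form at
$p$ containing $p+u$, so $q\Rightarrow_\gamma\one$.
\end{proof}

\subsection{Realizing the Closure}

\begin{lem}[Realization]\label{lem:realize}
For every $(\sigma,\Pi)\in\Cl$ there are $d\ge0$ and $C$ with the following
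property. For each $n\ge1$ there is a word $W_n$ of summary $\sigma$ and
length at most $Cn^d$, with exactly $n^d$ marked places, such that every
thread along $W_n$ whose pair of endpoints is not in $\Pi$ pays for at most
$Cn^{d-1}$ marked places.
\end{lem}
\begin{proof}
The proof is by induction on the generation of $\Cl$. For (C1), take the
word $\gamma$, mark its only place, and let $d=0$. A thread with endpoints
outside $\Rightarrow_\gamma$ pays for nothing.

For (C2), add the letter $\gamma$, unmarked. If the endpoints of a thread
are outside the new relation, those of its restriction to $W_n$ are outside
$\Pi$.

For (C3), take $n$ consecutive copies of $W_n$, and replace $d$ by $d+1$.
Consider a thread from $p$ to $p'$, with $(p,p')\notin\Pi^\flat$. Call a
copy \emph{good} if the thread crosses it with endpoints in $\Pi$. Suppose
that three good copies $i<j<l$ are entered at the same $x\in R_\one$. Then
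\[
 (p,x)\in\sigma^{j-1}=\sigma,\qquad
 (x,x)\in\Pi\sigma^{l-i-1}=\Pi\sigma,\qquad
 (x,p')\in\sigma^{n-l+1}=\sigma,
\]
which contradicts $(p,p')\notin\Pi^\flat$. So there are at most $2|R_\one|$
good copies. The thread pays for at most $n^d$ marked places in each good
copy, and for at most $Cn^{d-1}$ in each other copy. The total is at most
$(2|R_\one|+C)\,n^d$.
\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
If the machine is not solvent, there is $\varepsilon>0$ with
$M(N)\ge N^{\varepsilon\log\log N}$ for all large $N$.
\end{thm}
\begin{proof}
Let $(\sigma,\Pi)$ violate solvency, and let
$W_n=\gamma_1\cdots\gamma_h$ be given by Lemma~\ref{lem:realize}. Fix a tree
$s$ whose profile is the target of $\sigma$. Put $m_l=n$ at marked places
and $m_l=1$ elsewhere, and define
\[
  t_n=\gamma_1^{m_1}\bigl(\gamma_2^{m_2}(\cdots\gamma_h^{m_h}(s)\cdots)\bigr).
\]
Since $\sigma$ is accepting, $t_n\in L$ and $s$ contains a tick. Hence
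$\ticks{t_n}\ge n^{n^d}$.

Applying Lemma~\ref{lem:upper} $h$ times bounds $t_n(q_0)$ by a sum over
the threads from $q_0$. A thread that ends in $r$ and pays for $k$ marked
places contributes at most $A^{h+nk}s(r)$. This is zero unless $r$ is live
in $s$. In that case $(q_0,r)\notin\Pi$, so $nk\le Cn^d$. There are at most
$|R_\one|^h$ threads, and $h\le Cn^d$. Therefore, for some constant $B\ge1$,
\[
  t_n(q_0)\le 2^{Bn^d}.
\]
If $d=0$, then $M(N)=\infty$ for all $N\ge2^B$. If $d\ge1$, take
$n=\lfloor((\log N)/B)^{1/d}\rfloor$. Then $t_n(q_0)\le N$ and
$\log M(N)\ge n^d\log n=\Omega(\log N\cdot\log\log N)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Its lower bound cannot
be improved.

\begin{prop}[Optimality of the Gap]
Some \ASR\ program has $T(N)=N^{\Theta(\log\log N)}$.
\end{prop}
\begin{proof}
Omitting empty sets of constraints, take the main term
$\pick i.\,F\ix{i}\,\halt$ and the equations
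\begin{align*}
F\ix{i}&=\lambda k.\;\pick j.\;G\ix{i,j}\,k,\\
G\ix{i,j}&=\lambda k.\;k\oplus\pick i'j'\mid i\ge2i'+1,\ j\ge2j'+1.\;
           F\ix{i'}\,(G\ix{i,j'}\,k).
\end{align*}
Let $\ell=\lfloor\log(N+1)\rfloor$. The size $N$ can be halved in this way
exactly $\ell$ times. So the tree of calls to $F$ has depth and out-degree
at most $\ell$, and the complete such tree occurs. The number of steps is
proportional to the number of these calls. Thus $T(N)=\Theta(\ell^\ell)$.
\end{proof}

\subsection{Divide-and-Conquer Recurrences}

A \emph{recurrence system} has finitely many function symbols
$f(\bar\imath)$, each with finitely many rules. A rule lists calls
$g_1(\bar\jmath_1),\dots,g_k(\bar\jmath_k)$ and a set $\Phi$ of constraints,
each bounding a parameter of $f$ from below by an affine expression in the
$\bar\jmath_l$ with natural coefficients. For arguments in
$\{0,\dots,N\}$, consider the least solution, in $\NN\cup\{\infty\}$, of
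\[
  T_f(\bar n)=1+\max\ \sum_{l=1}^kT_{g_l}(\bar n_l).
\]
The maximum ranges over the rules of $f$ and the
$\bar n_1,\dots,\bar n_k$ in $\{0,\dots,N\}$ that satisfy their
constraints, and it is $0$ if there are none.

\begin{cor}\label{cor:rec}
It is decidable whether $\max_{\bar n}T_f(\bar n)$ is bounded by a
polynomial in $N$. If it is not, it is at least
$N^{\Omega(\log\log N)}$.
\end{cor}
\begin{proof}
Define $F\ix{\bar\imath}$ as $\lambda x.\,x\oplus t_1\oplus\dots\oplus t_p$,
with one summand
\[
  \pick\bar\jmath_1\cdots\bar\jmath_k\mid\Phi.\;
  G_1\ix{\bar\jmath_1}(\cdots(G_k\ix{\bar\jmath_k}\,x)\cdots)
\]
for each rule of $f$. The main term is
$\pick\bar\imath.\,F\ix{\bar\imath}\,\halt$. The value $T_f(\bar n)$ is the
supremum of the sizes of the finite call trees rooted at $f(\bar n)$. Each
call costs at least one and at most a constant number of steps. Hence
$T(N)=\Theta(\max_{\bar n}T_f(\bar n))$, and Theorem~\ref{thm:main}
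applies.
\end{proof}

\section{On the Undecidability of the Non-Affine Case}

Affinity was used to bound the number of indices in a judgement. It cannot
be dropped, even when every functional parameter has a first-order type.

\begin{thm}\label{thm:undec}
Without the affinity condition, polynomial running time is undecidable for
second-order programs that use no sizes.
\end{thm}
\begin{proof}
We reduce from the halting problem for two-counter machines started with
zero counters. For each instruction $\ell$, define
\[
  F_\ell=\lambda z\,c\,a_1\,a_2\,x.\;\pick b.\;\cond{c<b}{t_\ell}{\halt}.
\]
The position $z$ represents zero, $c$ is a clock, and $a_1,a_2$ represent
the counters. The parameter $x:\Pos\to\Pos\to o\lin o$ is a table of
predecessors: $x\,a\,a'\,k$ continues with $k$ if $(a,a')$ is in the table,
and stops otherwise.

If $\ell$ increments the first counter and jumps to $\ell'$, then $t_\ell$
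is
\[
  F_{\ell'}\,z\,b\,b\,a_2\,
  \bigl(\lambda a\,a'\,k.\;\cond{(a,a')=(b,a_1)}{k}{x\,a\,a'\,k}\bigr),
\]
where the equality test abbreviates nested comparisons. If $\ell$ decrements
the first counter and jumps to $\ell'$ when it is positive, and jumps to
$\ell''$ otherwise, then $t_\ell$ is
\[
  \cond{z<a_1}{\pick a.\;x\,a_1\,a\,(F_{\ell'}\,z\,b\,a\,a_2\,x)}
       {F_{\ell''}\,z\,b\,a_1\,a_2\,x}.
\]
The second counter is treated symmetrically. For the halting instruction,
$t_\ell=\Omega$, with the equation $\Omega=\Omega$. The main term is
$\pick z.\,F_{\ell_0}\,z\,z\,z\,z\,(\lambda a\,a'\,k.\,\halt)$, where
$\ell_0$ is the initial instruction. Affinity fails only in the decrement
case, which uses $x$ twice.

The clock strictly increases, so every position receives at most one
predecessor. The value of a counter is the number of predecessor steps from
its position to $z$. Every run therefore follows the machine until it stops.
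If the machine does not halt, a run simulates at most $N$ instructions, each
in $O(N)$ steps, and $T(N)=O(N^2)$. If the machine halts, then
$T(N)=\infty$ for large $N$.
\end{proof}

\section{\ASR\ and Implicit Computational Complexity}

Solvency mentions no polynomial, and programs carry no cost annotations or
tiers. It is nevertheless complete for \emph{programs} of \ASR, and not
merely for the functions they compute. This can be used for a richer
language by abstraction. Tests on data become choices, and known relations
between argument sizes become constraints. A polynomial bound for the
abstraction holds for the original program, as a function of a bound $N$ on
its data. If the abstraction is rejected, no other analysis could have
derived a polynomial bound from the same constraints.

The result has three limits. It does not decide polynomial time for
$\mathsf{PCF}$ with exact arithmetic, which is impossible. The degree in
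Theorem~\ref{thm:sound} is an upper bound, and we do not compute the exact
exponent. Finally, sizes flow only from callers to callees. A pair of
positions can represent a length that is returned and later split, but
dividing a returned value by a constant is outside the language. We leave
open whether the theorem extends to that case.

\section{Related Work}

The passage from evaluation to weighted derivations follows the method
of~\cite{DLG}. The types of Figure~\ref{fig:rules} are an affine case of
non-idempotent intersection types, whose connection with running time is due
to de Carvalho~\cite{deC}. Neither work provides a decision procedure for
polynomial time.

Testing idempotent data-flow summaries is the idea behind size-change
termination~\cite{LJB}. Ben-Amram and Vainer~\cite{BV} decide bounded
termination of transition systems with order constraints, and show that the
bound is then polynomial. Colcombet, Daviaud and Zuleger~\cite{CDZ} compute
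the exact rational degree for iterative size-change systems. The reading of
$N$ as a bound on all values, and its translation into a longest path, come
from their work. Both papers measure a single sequence of calls. Polynomial
growth is also decidable for a core language of bounded loops~\cite{BJK},
and polynomial termination time for vector addition systems with
states~\cite{Leroux}. For branching recursion, the theorem of Akra and
Bazzi~\cite{AB} solves a class of recurrences in one variable. The automatic
methods of~\cite{CFG,LG} accept richer arithmetic than \ASR, but they are not
decision procedures for polynomial time.

On the side of automata, rule (C3) and the use of Simon's theorem in
Lemma~\ref{lem:cover} are close to the stabilisation and flattening
techniques for max-plus automata on words, in particular to those of
Daviaud, Purser and Tcheng~\cite{DPT}. Regular cost functions over finite
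trees~\cite{CL} compare quantities up to an arbitrary correction function,
and so do not separate polynomial from exponential dependence. Gallot, Lhote
and Nguy\~{\^e}n~\cite{GLN} study the largest value of a tree function on
inputs of a given size, whereas the growth $M$ depends on its smallest
value. What is added here is the reduction of that question from trees to
words of combs, with only a polynomial loss
(Lemmas~\ref{lem:extract}, \ref{lem:tooth} and~\ref{lem:upper}).
Theorem~\ref{thm:undec} is in the spirit of the undecidability of
reachability for higher-order pushdown automata with
registers~\cite{MRT}.

\end{document}
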